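\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint,enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\M}{\mathsf M}
\newcommand{\I}{\mathbf 1}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\loc}{\mathsf{loc}}
\newcommand{\cpt}{\mathsf c}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}

\title[The sharp range of well-posedness on tent spaces]{On the sharp range of well-posedness and maximal regularity on weighted tent spaces}
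\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For each uniformly elliptic operator $L=-\Div(A\nabla)$ with bounded measurable complex coefficients, we find all weighted tent spaces $T^p_\beta$ on which the Cauchy problem $\partial_tu+Lu=f$, $u(0)=0$, is causally well-posed, and all those on which it has maximal regularity. In both cases the condition is $2\beta+1>\gamma_L(p)$, where $\gamma_L$ measures the loss in reverse H\"older inequalities for $L^*$-harmonic functions. We also determine exactly which functions $\gamma_L$ occur. The range contains the one obtained by Auscher and Hou, and in every dimension $n\ge3$ there are operators for which it is strictly larger at every $\beta>-1/2$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This paper determines the range of exponents in which parabolic equations with rough, time-independent coefficients can be solved in weighted tent spaces. Here is our first result.

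\begin{theorem}\label{thm:main}
Let $A\in L^\infty(\R^n;\mathrm{Mat}_n(\C))$ be uniformly elliptic, $L:=-\Div(A\nabla)$, and $\beta>-1/2$. If $p_L^\sharp(\beta)<p\le\infty$, then for each $f\in T^p_\beta$ the equation
\begin{equation}\label{e:eq}
\partial_tu-\Div(A\nabla u)=f\quad\text{on }(0,\infty)\times\R^n
\end{equation}
has exactly one global weak solution $u\in T^p_{\beta+1}$, and
\begin{equation}\label{e:est}
\|u\|_{T^p_{\beta+1}}+\|\nabla u\|_{T^p_{\beta+1/2}}+\|\partial_tu\|_{T^p_\beta}+\|\Div(A\nabla u)\|_{T^p_\beta}\lesssim\|f\|_{T^p_\beta}.
\end{equation}
If $p=p_L^\sharp(\beta)$, then existence or uniqueness fails.
\end{theorem}

Tent spaces and weak solutions are defined in Section \ref{sec:prelim}. The exponent $p^\sharp_L(\beta)$ comes from the elliptic equation. Write $\av g_E:=(\fint_E|g|^2)^{1/2}$ and $\av g_r(x):=\av g_{B(x,r)}$. For $2\le q\le\infty$ and $\alpha\ge0$, we say that $(\mathrm R_{q,\alpha})$ holds if there is $C$ such that
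\[
\Big(\fint_B\av v_r(x)^q\,dx\Big)^{1/q}\le C\Big(\frac Rr\Big)^\alpha\av v_{2B},\qquad0<r\le R,
\]
for all balls $B$, of any radius $R$, and all $v\in H^1(2B)$ with $\Div(A^*\nabla v)=0$ in $2B$. When $q=\infty$, the left-hand side is a supremum. Thus $(\mathrm R_{q,0})$ is a weak reverse H\"older inequality and $(\mathrm R_{\infty,\alpha})$ is a Morrey estimate. With $[p,q]:=\frac1p-\frac1q$, set
\begin{equation}\label{e:gamma}
\gamma_L(p):=\begin{cases}
0&\text{if }2<p\le\infty,\\
\inf\{\alpha\ge0:(\mathrm R_{p',\alpha})\text{ holds}\}&\text{if }1\le p\le2,\\
\gamma_L(1)+n[p,1]&\text{if }0<p<1.
\end{cases}
\end{equation}
Then $p_L^\sharp(\beta)$ is the unique solution of $\gamma_L(p)=2\beta+1$, see Lemma \ref{lem:gamma}.

The positive part of Theorem \ref{thm:main} was proved by Auscher and Hou \cite[Theorem 1.1]{AH} for $p_L(\beta)<p\le\infty$, where
\[
p_L(\beta):=\frac{np_-(L)}{n+(2\beta+1)p_-(L)}
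\]
and $p_-(L)\in[1,2)$ is the infimum of the $p>1$ for which $(e^{-tL})_{t>0}$ is uniformly bounded on $L^p$. Their theorem improved on \cite{AMP12,AKMP}. The same exponent governs the source term $f$ in the later works \cite{AH2}, where it is denoted by $p_L^\flat$, and \cite{Hou}, which treats time-dependent coefficients. A theory in $Z$-spaces is developed in \cite{AB}. Most recently, Auscher, Hou, Lorist and Ros\'en \cite{AHLR} obtained tent space bounds that are optimal for the class of \emph{all} operators with given off-diagonal decay. These results give sufficient conditions. We look for the exact range of an individual $L$.

That range is the same for the Cauchy problem, the Duhamel operator and the maximal regularity operator. For $f\in L^2(\R^{1+n}_+)$, let
\[
\cL_1f(t):=\int_0^te^{-(t-\tau)L}f(\tau)\,d\tau,\qquad\cM_Lf:=L\cL_1f .
\]

\begin{theorem}\label{thm:equiv}
For $0<p\le\infty$ and $\beta\in\R$, the following are equivalent.
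\begin{enumerate}[\rm(i)]
\item $2\beta+1>\gamma_L(p)$.
\item For each $f\in T^p_\beta$, \eqref{e:eq} has exactly one global weak solution $u\in T^p_{\beta+1}$, and this solution is \emph{causal}: it vanishes on any strip $(0,T)\times\R^n$ on which $f$ vanishes.
\item $\|\cL_1f\|_{T^p_{\beta+1}}\lesssim\|f\|_{T^p_\beta}$ for all $f\in L^2_\cpt(\R^{1+n}_+)$.
\item $\|\nabla\cL_1f\|_{T^p_{\beta+1/2}}\lesssim\|f\|_{T^p_\beta}$ for all $f\in L^2_\cpt(\R^{1+n}_+)$.
\item $\|\cM_Lf\|_{T^p_\beta}\lesssim\|f\|_{T^p_\beta}$ for all $f\in L^2_\cpt(\R^{1+n}_+)$.
\end{enumerate}
\end{theorem}

Causality cannot be dropped from (ii), see Proposition \ref{prop:noncausal}. Our next theorem lists all the ranges that occur.

\begin{theorem}\label{thm:class}
Let $n\ge1$.
\begin{enumerate}[\rm(a)]
\item One has $\gamma_L(p)=0$ if and only if $p\ge p_-(L)$.
\item A function on the interval $1\le p\le2$ is the restriction of $\gamma_L$ for some uniformly elliptic $A$ on $\R^n$ if and only if it has the form $\max\{\phi(1/p),0\}$, where $\phi$ is a convex, non-decreasing, $n$-Lipschitz function on the interval $[\frac12,1]$ with $\phi(\frac12)<-1$.
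\end{enumerate}
\end{theorem}

This gives the precise comparison with \cite{AH}.

\begin{cor}\label{cor:compare}
Let $s:=2\beta+1>0$. Then $p^\sharp_L(\beta)\le p_L(\beta)$, with equality if and only if $\gamma_L(1)=n[1,p_-(L)]$. Moreover, let $n\ge3$, $1<p_0<\frac{2n}{n+2}$ and $d_0:=1/[p_0,2]$. As $L$ runs over the operators with $p_-(L)=p_0$, the exponent $p^\sharp_L(\beta)$ takes exactly the values $p$ with
\[
\frac1{p_0}+\frac sn\le\frac1p<\min\Big\{\frac1{p_0}+\frac s{d_0},\ 1+\frac{s-d_0[1,p_0]}n\Big\}.
\]
\end{cor}

So $p_L(\beta)$ is the best bound that depends only on $n$, $\beta$ and $p_-(L)$, but it is in general not the threshold. For instance, in dimension $10$ there is an operator with $p_-(L)=\frac87$, $p_L(0)=\frac{40}{39}$ and $p_L^\sharp(0)=\frac{16}{17}$. If $p_-(L)=1$, as happens when $A$ is real or $n\le2$, both exponents equal $\frac n{n+2\beta+1}$. (The value $\frac n{n+2\beta+2}$ quoted for the heat equation in the introduction of \cite{AH} is the exponent for sources in divergence form, see \cite{AH2}.)

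Let us indicate where the ideas come from. Elliptic regularity was used to characterize heat kernel bounds by Auscher \cite{Aus96}, and Riesz transform bounds by Shen \cite{Shen}. Section \ref{sec:semigroup} is in that spirit, but allows a loss. Domination of the non-local part of $\cL_1$ by maximal functions appears in \cite{AH}, and the reduction to local estimates and Hardy-type sums in \cite{AHLR}. Uniqueness follows the scheme of \cite{AMP19,AH}. The exclusion of the endpoint is akin to Datko's theorem \cite{Datko}. The examples combine neutral coated spheres, which go back to Hashin and Shtrikman (see \cite{Milton}, and \cite{LO} for field amplification), complex radial coefficients as in Frehse's example \cite{Frehse,HMM}, and the compactness method of Avellaneda and Lin \cite{AL}.

\subsection*{Organization}
Section \ref{sec:prelim} collects facts on tent spaces and interior estimates. Section \ref{sec:semigroup} turns $(\mathrm R_{q,\alpha})$ into a bound for the semigroup. Theorems \ref{thm:main} and \ref{thm:equiv} are proved in Section \ref{sec:cauchy}. Theorem \ref{thm:class} and Corollary \ref{cor:compare} are proved in Section \ref{sec:class}. Section \ref{sec:remarks} discusses causality.

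\subsection*{Notation}
We always write $s:=2\beta+1$. Ellipticity means that $\Re(A\xi\cdot\bar\xi)\ge\Lambda_0|\xi|^2$ and $|A\xi|\le\Lambda_1|\xi|$ for all $\xi\in\C^n$, with $\Lambda_0>0$. The dot product is bilinear. The radius of a ball $B$ is $r(B)$, and $a_+:=\max\{a,0\}$. Sums over $r$, $R$ or $\rho$ run over $2^{\Z}$. For a function $u$ on $\R^{1+n}_+:=(0,\infty)\times\R^n$, we put $u_T:=\I_{\{t<T\}}u$. The subscript $\cpt$ means compact support.

Replacing $A$ by $A(x_0+R\,\cdot)$ does not change the ellipticity constants, the constant in $(\mathrm R_{q,\alpha})$, or the constants in Theorem \ref{thm:equiv} (iii)--(v). We refer to this as \emph{scaling}.

\section{Tent spaces and interior estimates}\label{sec:prelim}

\subsection{Basic properties of tent spaces}
For $\beta\in\R$ and $0<p<\infty$, the quasi-Banach spaces $T^p_\beta$ and $T^\infty_\beta$ are defined by
\begin{align*}
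\|f\|_{T^p_\beta}&:=\Big\|\Big(\int_0^\infty t^{-2\beta}\av{f(t)}_{\sqrt t}^2\,dt\Big)^{1/2}\Big\|_p,\\
\|f\|_{T^\infty_\beta}&:=\sup_B\Big(\int_0^{r(B)^2}t^{-2\beta}\av{f(t)}_B^2\,dt\Big)^{1/2}.
\end{align*}

Let $\kappa\ge1$ and $0<q<\infty$. Cover $B(x,\kappa r)$ by boundedly many balls $B_i$ of radius $r/2$. Since $B_i\subset B(y,r)$ for all $y\in B_i$, we get
\begin{equation}\label{e:cover}
\av g_{\kappa r}(x)\lesssim_{\kappa,q}\Big(\fint_{B(x,2\kappa r)}\av g_r^q\Big)^{1/q}.
\end{equation}
Call a weight $\omega>0$ \emph{$r$-slow} if $\log\omega$ is $1/r$-Lipschitz. For such a weight and $0<q_1\le q_2\le\infty$,
\begin{equation}\label{e:nest}
\|\omega\av g_r\|_{q_2}\lesssim r^{-n[q_1,q_2]}\|\omega\av g_r\|_{q_1}.
\end{equation}
Indeed, \eqref{e:cover} gives the case $q_2=\infty$, and H\"older's inequality gives the others. By Fubini's theorem, we also have $\|\omega\av g_r\|_2\eqsim\|\omega g\|_2$ and $\int|gh|\le\int\av g_r\av h_r$.

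Let $\M_qg(x):=\sup_{\rho>0}(\fint_{B(x,\rho)}|g|^q)^{1/q}$. The Fefferman--Stein inequality \cite{FS} says that $\M_q$ is bounded on $L^p(\R^n;\ell^2)$ if $q<\min\{p,2\}$ and $p<\infty$. Put
\[
I_r:=(r^2/4,r^2),\qquad W_rf(x):=\av f_{I_r\times B(x,r)}.
\]
Since $W_rf=\av g_r$ for $g=(\fint_{I_r}|f(t)|^2dt)^{1/2}$, both \eqref{e:cover} and \eqref{e:nest} apply to it. By \eqref{e:cover} and the Fefferman--Stein inequality,
\begin{equation}\label{e:disc}
\|f\|_{T^p_\beta}\eqsim\Big\|\Big(\sum_r(r^{2-s}W_rf)^2\Big)^{1/2}\Big\|_p,\qquad 0<p<\infty,
\end{equation}
and the same holds if the balls in $W_r$ are enlarged by a fixed factor. For $T^p_{\beta+1/2}$ and $T^p_{\beta+1}$, the power $r^{2-s}$ becomes $r^{1-s}$ and $r^{-s}$, respectively.

Let $0<a<b<\infty$. Any $f\in T^p_\beta$ has uniformly bounded $L^2$ norms on the sets $(a,b)\times B(x,1)$. If $p\le2$, then $f\in L^2((a,b)\times\R^n)$ by \eqref{e:nest}. We shall also use Minkowski's inequality in the form
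\begin{equation}\label{e:mink}
\fint_{I_r}\|\omega\av{f(\tau)}_r\|_q\,d\tau\le\|\omega W_rf\|_q,\qquad0<q\le2.
\end{equation}

\begin{lemma}\label{lem:sum}
Let $0<q<p\le2$ and $\alpha<s$. Suppose that
\[
0\le G_R\le\sum_{r\le R}(R/r)^\alpha r^2\M_q(W_rf),\qquad R\in2^\Z.
\]
Then $\|(\sum_R(R^{-s}G_R)^2)^{1/2}\|_p\lesssim\|f\|_{T^p_\beta}$.
\end{lemma}

\begin{proof}
We have $R^{-s}G_R\le\sum_{r\le R}(r/R)^{s-\alpha}\M_q(r^{2-s}W_rf)$. Apply Young's inequality in $\ell^2$, then the Fefferman--Stein inequality and \eqref{e:disc}.
\end{proof}

\subsection{Weak solutions}
A \emph{global weak solution} is a function $u\in L^2_\loc((0,\infty);H^1_\loc(\R^n))$ that satisfies \eqref{e:eq} in the sense of distributions. It is a \emph{null solution} if $f=0$. We use three classical facts.

First, a weak solution in $L^2((a,b);H^1(\R^n))$ with source in $L^2((a,b);H^{-1}(\R^n))$ belongs to $C([a,b];L^2)$ and is given by Duhamel's formula \cite{Lions}. Second, for $f\in L^2(\R^{1+n}_+)$, the function $\cL_1f$ is a global weak solution, and $\|\cM_Lf\|_2\lesssim\|f\|_2$ \cite{dS}. Third, for $k\ge0$, the families $S_t=(tL)^ke^{-tL}$ and $S_t=t^{1/2}\nabla(tL)^ke^{-tL}$, as well as those of $L^*$, satisfy the Gaffney estimates \cite{Aus07}
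\begin{equation}\label{e:gaffney}
\|\I_FS_t\I_Eg\|_2\lesssim e^{-c\dist(E,F)^2/t}\|g\|_2.
\end{equation}
Splitting $\R^n$ into unit cubes and using Schur's test, we deduce that
\begin{equation}\label{e:weighted}
\|\omega S_tg\|_2\lesssim\|\omega g\|_2\qquad\text{for $0<t\le1$ and $1$-slow $\omega$.}
\end{equation}

The next lemma bounds the derivatives of $u$ with no restriction on the exponents.

\begin{lemma}\label{lem:interior}
Let $0<p<\infty$, $\beta\in\R$ and $T\in4^\Z\cup\{\infty\}$. Any global weak solution $u$ with source $f\in T^p_\beta$ satisfies
\begin{align}
\|(\nabla u)_T\|_{T^p_{\beta+1/2}}&\lesssim\|u_T\|_{T^p_{\beta+1}}+\|f\|_{T^p_\beta},\label{e:grad}\\
\|\partial_tu\|_{T^p_\beta}&\lesssim\|\nabla u\|_{T^p_{\beta+1/2}}+\|f\|_{T^p_\beta}.\label{e:dt}
\end{align}
\end{lemma}

\begin{proof}
Let $Q:=I_1\times B(0,1)$ and $Q':=(\frac1{16},1)\times B(0,4)$. By scaling and \eqref{e:disc}, it is enough to show
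\begin{align*}
\|\nabla u\|_{L^2(Q)}&\lesssim\|u\|_{L^2(Q')}+\|f\|_{L^2(Q')},\\
\|\partial_tu\|_{L^2(Q)}&\lesssim\|\nabla u\|_{L^2(Q')}+\|f\|_{L^2(Q')}=:N.
\end{align*}
The first is Caccioppoli's inequality. For the second, take $\zeta\in C^\infty_\cpt(B(0,3))$, $\zeta\ge0$, equal to $1$ on $B(0,2)$. By the equation, the derivative of $t\mapsto\int u(t)\zeta$ has norm $\lesssim N$ in $L^2(\frac1{16},1)$. By Poincar\'e's inequality, we may therefore subtract a constant from $u$ and assume $\|u\|_{L^2(Q')}\lesssim N$.

Let $\eta(t)$ be smooth, equal to $0$ for $t\le\frac18$ and to $1$ for $t\ge\frac14$. For $t<1$, the function $w:=\eta\zeta u$ solves the equation with source $g+\Div G$, where
\[
g:=\eta\zeta f+\eta'\zeta u-\eta A\nabla u\cdot\nabla\zeta,\qquad G:=-\eta uA\nabla\zeta .
\]
Both have norm $\lesssim N$ in $L^2((0,1)\times\R^n)$, and
\[
w(t)=\cL_1g(t)+\int_0^te^{-(t-\tau)L}\Div G(\tau)\,d\tau.
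\]
The time derivative of the first term is $g-\cM_Lg$, which has norm $\lesssim N$. For the second term, note that $G(\tau)$ vanishes on $B(0,2)$. By \eqref{e:gaffney} and duality, the operator $\I_{B(0,1)}e^{-tL}\Div\I_{B(0,2)^c}$ and its $t$-derivative have norm $\lesssim e^{-c/t}$ for $t\le1$. So we may differentiate under the integral on $Q$, and the result has norm $\lesssim N$.
\end{proof}

In particular, if $p\le2$, a null solution $v\in T^p_{\beta+1}$ lies in $L^2((a,b);H^1(\R^n))$ for all $0<a<b<\infty$. Hence
\begin{equation}\label{e:homotopy}
v(t)=e^{-(t-\tau)L}v(\tau)\quad\text{in }L^2(\R^n),\qquad0<\tau<t.
\end{equation}

\section{From harmonic functions to the semigroup}\label{sec:semigroup}

Write $\Gamma(z):=\gamma_L(1/z)$ for $z\ge0$.

\begin{lemma}\label{lem:gamma}
The function $\Gamma$ is convex, non-decreasing and $n$-Lipschitz. For $s>0$, the equation $\gamma_L(p)=s$ has a unique solution $p_L^\sharp(\beta)$. It lies in $(0,2)$, and $s>\gamma_L(p)$ if and only if $p>p^\sharp_L(\beta)$.
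\end{lemma}

\begin{proof}
Conditions $(\mathrm R_{2,0})$ and $(\mathrm R_{\infty,n/2})$ hold trivially. On $[\frac12,1]$, monotonicity and convexity follow from H\"older's inequality. Next, $(\mathrm R_{q,\alpha})$ implies $(\mathrm R_{\infty,\alpha+n/q})$: for $x\in B$ and $r\le R/4$, use \eqref{e:cover} with $\kappa=1$ and then $(\mathrm R_{q,\alpha})$ on $B(x,R/2)$. Thus $\Gamma(1)\le\Gamma(z)+n(1-z)$, and by convexity all slopes on $[\frac12,1]$ are at most $n$. As $\Gamma$ vanishes for $z\le\frac12$ and has slope $n$ for $z\ge1$, the lemma follows.
\end{proof}

\begin{prop}\label{prop:transfer}
Let $1\le p\le2$ and $\alpha>\gamma_L(p)$. For all $1$-slow $\omega$, $\frac18\le t\le1$, $0<r\le1$ and $h\in L^2(\R^n)$,
\[
\|\omega\av{e^{-tL^*}h}_r\|_{p'}\lesssim r^{-\alpha}\|\omega h\|_2.
\]
\end{prop}

\begin{proof}
Put $q:=p'$ and $X(w,r):=\|\omega\av w_r\|_q$. Pick $\alpha_0\in(\gamma_L(p),\alpha)$. Let $w\in D(L^*)$, $0<\rho\le1$, $0<\theta\le\frac12$ and $B:=B(x,\rho/2)$. Let $v$ solve $\Div(A^*\nabla v)=0$ in $2B$ with $w-v\in H^1_0(2B)$. The energy estimate and Poincar\'e's inequality give
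\begin{equation}\label{e:replace}
\av{w-v}_{2B}\lesssim\rho^2\av{L^*w}_{2B}.
\end{equation}
On $B$ we have $\av{w-v}_{\theta\rho}\le\theta^{-n/2}\av{w-v}_{2B}$. Applying $(\mathrm R_{q,\alpha_0})$ to $v$, we obtain
\[
\Big(\fint_B\av w_{\theta\rho}^q\Big)^{1/q}\le C\theta^{-\alpha_0}\av w_\rho(x)+C_\theta\rho^2\av{L^*w}_\rho(x),
\]
with $C$ independent of $\theta$. Multiply by $\omega(x)$ and take $L^q$ norms in $x$. Since $\alpha_0<\alpha$, we can then fix $\theta$ so small that
\begin{equation}\label{e:onestep}
X(w,\theta\rho)\le\theta^{-\alpha}X(w,\rho)+C\rho^2X(L^*w,\rho).
\end{equation}

Assume $\|\omega h\|_2=1$ and let $w_k:=(L^*)^ke^{-tL^*}h$ for $0\le k\le n$. By \eqref{e:nest} and \eqref{e:weighted}, $X(w_k,\rho)\lesssim\rho^{-n/2}$. Set
\[
y_j:=1+\sum_{k=0}^{n-1}\theta^{jk}X(w_k,\theta^j),\qquad j\ge0.
\]
Then $y_0\lesssim1$. Using \eqref{e:onestep} and $\theta^{jn}X(w_n,\theta^j)\lesssim1$, we get
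\[
y_{j+1}\le\theta^{-\alpha}y_j+C\theta^j\sum_{k=1}^n\theta^{jk}X(w_k,\theta^j)\le\theta^{-\alpha}(1+C'\theta^j)y_j.
\]
The product $\prod_j(1+C'\theta^j)$ converges, so $X(w_0,\theta^j)\lesssim\theta^{-j\alpha}$. Finally, $\av{w_0}_r\lesssim\av{w_0}_{\theta^j}$ when $\theta^{j+1}<r\le\theta^j$.
\end{proof}

\begin{cor}\label{cor:semigroup}
Let $0<p\le2$, $\alpha>\gamma_L(p)$, $0<r\le R$ and $0<t\le R^2$. Assume that $t\ge R^2/8$ or $r\ge R/2$. Then for $g\in L^2(\R^n)$ and $x\in\R^n$,
\[
\av{e^{-tL}g}_R(x)\lesssim(R/r)^\alpha R^{-n/p}\big\|e^{-|\cdot-x|/R}\av g_r\big\|_p.
\]
\end{cor}

\begin{proof}
By scaling, let $R=1$. Put $\omega:=e^{|\cdot-x|}$. If $r\ge\frac12$, use \eqref{e:weighted} and \eqref{e:nest} with the weight $\omega^{-1}$. If $t\ge\frac18$ and $p\ge1$, let $h$ be supported in $B(x,1)$ with $\|h\|_2=1$. By Proposition \ref{prop:transfer},
\[
\Big|\int(e^{-tL}g)\bar h\Big|\le\int\av g_r\av{e^{-tL^*}h}_r\lesssim r^{-\alpha}\|\omega^{-1}\av g_r\|_p.
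\]
If $p<1$, apply the case $p=1$ with the exponent $\alpha-n[p,1]>\gamma_L(1)$, and then \eqref{e:nest}.
\end{proof}

\section{Inhomogeneous Cauchy problems}\label{sec:cauchy}

\subsection{Main results}
When $2\le p\le\infty$ and $s>0$, estimate \eqref{e:est} and statements (ii)--(v) of Theorem \ref{thm:equiv} are contained in \cite[Theorem 1.1, Proposition 1.2, Theorem 4.2]{AH}. There the solution is given by the extension of $\cL_1$ from $L^2_\cpt$ by density (weak$^*$ density if $p=\infty$). Such an extension is causal, since $f$ is approximated by its restrictions to compact sets. In view of Lemma \ref{lem:gamma}, Theorems \ref{thm:main} and \ref{thm:equiv} therefore follow from the next four propositions.

\begin{prop}[Existence]\label{prop:exist}
Let $0<p<2$ and $s>\gamma_L(p)$. Then $\cL_1$ extends by density to a bounded operator from $T^p_\beta$ to $T^p_{\beta+1}$. For $f\in T^p_\beta$, the function $u=\cL_1f$ is a global weak solution of \eqref{e:eq} satisfying \eqref{e:est}.
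\end{prop}

\begin{prop}[Uniqueness]\label{prop:unique}
Let $0<p<2$ and $s>\gamma_L(p)$. Then every null solution in $T^p_{\beta+1}$ vanishes.
\end{prop}

\begin{prop}[Necessity]\label{prop:nec}
Each of the statements {\rm(ii)--(v)} of Theorem \ref{thm:equiv} implies $s>\gamma_L(p)$.
\end{prop}

\begin{prop}[Endpoint]\label{prop:end}
If $s=\gamma_L(p)>0$, there is $f\in T^p_\beta$ for which \eqref{e:eq} has either no global weak solution in $T^p_{\beta+1}$ or more than one.
\end{prop}

\subsection{Existence and uniqueness}

\begin{proof}[Proof of Proposition \ref{prop:exist}]
By continuity of $\gamma_L$, there are $q<p$ and $\alpha$ with $\gamma_L(q)<\alpha<s$. Let $f\in L^2_\cpt$ and $u:=\cL_1f$. For $R\in2^\Z$ and $t\in I_R$,
\[
u(t)=\sum_{r\le R}\int_{I_r\cap(0,t)}e^{-(t-\tau)L}f(\tau)\,d\tau .
\]
If $r\le R/4$ and $\tau\in I_r$, then $t-\tau\ge R^2/8$. So Corollary \ref{cor:semigroup}, with exponent $q$, applies to every term. With \eqref{e:mink}, it gives
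\begin{align*}
W_Ru(x)&\lesssim\sum_{r\le R}(R/r)^\alpha r^2R^{-n/q}\big\|e^{-|\cdot-x|/R}W_rf\big\|_q\\
&\lesssim\sum_{r\le R}(R/r)^\alpha r^2\M_q(W_rf)(x).
\end{align*}
Lemma \ref{lem:sum} yields $\|u\|_{T^p_{\beta+1}}\lesssim\|f\|_{T^p_\beta}$. Lemma \ref{lem:interior} and the equation give the rest of \eqref{e:est}. Since $L^2_\cpt$ is dense in $T^p_\beta$ and tent spaces embed into $L^2_\loc$, both \eqref{e:eq} and \eqref{e:est} pass to the limit.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:unique}]
Let $v\in T^p_{\beta+1}$ be a null solution and $\gamma_L(p)<\alpha<s$. Fix $t>0$ and $R:=\sqrt t$. For dyadic $r\le R/2$, apply Corollary \ref{cor:semigroup} to \eqref{e:homotopy} and average over $\tau\in I_r$. By \eqref{e:mink} and \eqref{e:disc},
\[
\av{v(t)}_R(x)\lesssim_Rr^{-\alpha}\|W_rv\|_p\lesssim r^{s-\alpha}\|v\|_{T^p_{\beta+1}}.
\]
Letting $r\to0$ gives $v(t)=0$.
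\end{proof}

\subsection{Necessity}
We begin with two observations.

First, suppose \eqref{e:eq} has exactly one solution $u\in T^p_{\beta+1}$ for each $f\in T^p_\beta$. By Caccioppoli's inequality, the linear map $f\mapsto u$ has closed graph. Hence
\begin{equation}\label{e:closed}
\|u\|_{T^p_{\beta+1}}\lesssim\|f\|_{T^p_\beta}.
\end{equation}

Second, let $f\in L^2_\cpt$, $u=\cL_1f$ and $T<\infty$. Then $u_T$ vanishes near $t=0$, and $e^{|x|}u_T\in L^2$ by \eqref{e:gaffney}. So $u_T$ belongs to every tent space. This justifies the absorptions below.

\begin{proof}[Proof of Proposition \ref{prop:nec}]
We proceed in five steps.

\medskip\noindent\emph{Step 1: {\rm(ii)} implies {\rm(iii)}.}
Let $f\in L^2_\cpt$, and let $u$ be given by (ii). Then $v:=u-\cL_1f$ is a null solution that vanishes near $t=0$. We have $e^{-|x|}v_T\in L^2$ for $T<\infty$, and the same holds for $\nabla v$ by Caccioppoli's inequality. Testing with $e^{-2|x|}v$ gives $\frac d{dt}\|e^{-|x|}v\|_2^2\le C\|e^{-|x|}v\|_2^2$, so $v=0$. Now (iii) is \eqref{e:closed}.

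\medskip\noindent\emph{Step 2: {\rm(iii)}, {\rm(iv)} and {\rm(v)} all fail if $s\le0$.}
Take $g\in C_\cpt^\infty(\R^n)\setminus\{0\}$ and
\[
f_N(t,x):=(Nt)^{-1}\I_{(e^{-2N},e^{-N})}(t)g(x),\qquad N\ge1.
\]
As $t^{-2\beta}\le t$ for $t\le1$, we have $\|f_N\|_{T^p_\beta}\lesssim N^{-1/2}$ for any $0<p\le\infty$. On the other hand, $\cL_1f_N(t)\to e^{-tL}g$ in $D(L)$, uniformly for $1\le t\le2$. Since $L$ and $e^{-tL}$ are injective, none of $e^{-tL}g$, $\nabla e^{-tL}g$ and $Le^{-tL}g$ is zero.

\medskip
As $\gamma_L(p)=0$ for $p\ge2$, we may assume from now on that $s>0$ and $p<2$. Since $\cM_Lf=f-\partial_t\cL_1f$, estimate \eqref{e:dt} shows that (iv) implies (v).

\medskip\noindent\emph{Step 3: {\rm(v)} implies {\rm(iii)}.}
Let $f\in L^2_\cpt$, $u:=\cL_1f$ and $0<q<\min\{p,1\}$. By Rellich's theorem on the unit cylinder and scaling, for each $\eps>0$,
\begin{gather*}
W_Ru\le\eps\big(RW_R(\nabla u)+R^2W_R(\partial_tu)\big)+C_\eps G_R,\\
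\text{where}\quad G_R(x):=\Big(\fint_{I_R\times B(x,R)}|u|^q\Big)^{1/q}.
\end{gather*}
For $t\in I_R$ we have $|u(t)|\le\sum_{r\le R}F_r$, with $F_r:=\int_{I_r}|\partial_tu(\tau)|\,d\tau$. Moreover,
\[
\fint_{B(x,R)}F_r^q\lesssim\fint_{B(x,2R)}\av{F_r}_r^q\le\big(r^2\M_q(W_r\partial_tu)(x)\big)^q.
\]
Since $q<1$ and $s>0$, it follows that
\[
G_R\lesssim\Big(\sum_{r\le R}\big(r^2\M_q(W_r\partial_tu)\big)^q\Big)^{1/q}\lesssim\sum_{r\le R}(R/r)^{s/2}r^2\M_q(W_r\partial_tu).
\]
Let $T\in4^\Z$ and sum over $R^2\le T$. Lemma \ref{lem:sum} and \eqref{e:grad} give
\[
\|u_T\|_{T^p_{\beta+1}}\le C\eps\|u_T\|_{T^p_{\beta+1}}+C_\eps\big(\|f\|_{T^p_\beta}+\|\partial_tu\|_{T^p_\beta}\big).
\]
Choose $\eps$ small, absorb, let $T\to\infty$, and use (v).

\medskip\noindent\emph{Step 4: if {\rm(iii)} holds at $\beta$, it holds at $\beta-\eps$ for small $\eps>0$.}
By Fatou's lemma, (iii) extends to $L^2(\R^{1+n}_+)\cap T^p_\beta$. Let $f\in L^2_\cpt$ and $u:=\cL_1f$. For $t<T$ we have $t^\eps u=\cL_1(t^\eps f+\eps t^{\eps-1}u_T)$. Therefore
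\[
\|u_T\|_{T^p_{\beta+1-\eps}}\le C\|f\|_{T^p_{\beta-\eps}}+C\eps\|u_T\|_{T^p_{\beta+1-\eps}},
\]
with $C$ independent of $\eps$ and $T$. Absorb and let $T\to\infty$.

\medskip\noindent\emph{Step 5: {\rm(iii)} implies $s\ge\gamma_L(p)$.}
Together with Step 4, this will give the strict inequality and finish the proof.

By scaling, it suffices to verify $(\mathrm R_{q,\alpha})$ for $B=B(0,1)$ and small $r$. Let $v\in H^1(2B)$ solve $\Div(A^*\nabla v)=0$, with $\|v\|_{L^2(2B)}=1$. Let $g\in L^2$ be supported in $\frac54B$, and put
\[
N:=\|\av g_r\|_p,\qquad f:=r^{-2}\I_{(r^2,2r^2)}(t)g(x),\qquad u:=\cL_1f.
\]
Then $\|u\|_{T^p_{\beta+1}}\lesssim\|f\|_{T^p_\beta}\lesssim r^{-s}N$, and $\|g\|_2\lesssim r^{-n/p}N$ by \eqref{e:nest}.

Take a real $\zeta\in C^\infty_\cpt(\frac74B)$ equal to $1$ on $\frac32B$. Test the equation of $u$ with $\zeta v$, and that of $v$ with $\zeta u$. This gives
\[
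\frac d{dt}\int u\zeta\bar v=\int f\bar v-\int\bar v\,A\nabla u\cdot\nabla\zeta+\int u\,A\nabla\zeta\cdot\nabla\bar v.
\]
By \eqref{e:gaffney} and Caccioppoli's inequality for $v$, the last two terms are $O(e^{-c/t}\|g\|_2)$ for $t\le1$.

Fix $\eps\in(0,\frac12)$ and let $R$ be dyadic with $r^\eps\le R<2r^\eps$. For small $r$ we have $2r^2<R^2/4$ and $R\le1$. Integrate the identity from $0$ to $t$ and average over $t\in I_R$:
\[
\Big|\int g\bar v\Big|\lesssim\|W_Ru\|_2+e^{-c/R^2}\|g\|_2.
\]
By \eqref{e:nest} and \eqref{e:disc}, $\|W_Ru\|_2\lesssim R^{-n/p}\|u\|_{T^p_{\beta+1}}$. The factor $e^{-c/R^2}$ decays faster than any power of $r$. Hence
\begin{equation}\label{e:dual}
\Big|\int g\bar v\Big|\lesssim_\eps r^{-s_\eps}N,\qquad s_\eps:=s+\eps n/p.
\end{equation}

Let $Q$ run over the cubes of a grid of side $r$ that meet $B(0,1+r)$ and satisfy $\av v_Q\ne0$. Take $g=\sum_Qc_Q\I_Qv/\av v_Q$ with $c_Q\ge0$. Then $N\lesssim r^{n/p}\|c\|_{\ell^p}$, so \eqref{e:dual} becomes
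\[
r^n\sum_Qc_Q\av v_Q\lesssim r^{-s_\eps+n/p}\|c\|_{\ell^p}.
\]
If $p\ge1$, duality in $\ell^p$ gives $(\mathrm R_{p',s_\eps})$. If $p<1$, we get $\sup_Q\av v_Q\lesssim r^{-s_\eps+n[p,1]}$. Taking $v$ constant shows that $s_\eps\ge n[p,1]$, and so $(\mathrm R_{\infty,s_\eps-n[p,1]})$ holds. In both cases $\gamma_L(p)\le s_\eps$. Let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:end}]
Suppose the contrary, so that \eqref{e:closed} holds. Note that $p<2$. Let $f\in L^2_\cpt$, $u:=\cL_1f$ and $\eps>0$. Proposition \ref{prop:exist}, applied at $\beta+\eps$, shows that $t^{-\eps}u\in T^p_{\beta+1}$. This function solves \eqref{e:eq} with source $t^{-\eps}f-\eps t^{-\eps-1}u\in T^p_\beta$. By \eqref{e:closed},
\[
\|t^{-\eps}u\|_{T^p_{\beta+1}}\le C\|t^{-\eps}f\|_{T^p_\beta}+C\eps\|t^{-\eps}u\|_{T^p_{\beta+1}}.
\]
Absorb the last term and let $\eps\to0$. Fatou's lemma gives (iii) at $\beta$, which contradicts Proposition \ref{prop:nec}.
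\end{proof}

\section{Classification of the ranges}\label{sec:class}

\subsection{Constraints}
For a function $v$, let $o_r(x):=\inf_{c\in\C}\av{v-c}_r(x)$. Poincar\'e's inequality gives $o_r\lesssim r\av{\nabla v}_r$. Comparing the means of $v$ on consecutive balls gives
\begin{equation}\label{e:telescope}
\av v_r\lesssim\av v_R+\sum_{r\le\rho\le R}o_\rho,\qquad0<r\le R.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:class} {\rm(a)}]
If $p\ge p_-(L)$, then $p>p_L(\beta)$ for all $\beta>-1/2$. By \cite[Proposition 1.2]{AH}, statement (iii) of Theorem \ref{thm:equiv} holds for all these $\beta$. Hence $\gamma_L(p)=0$.

Conversely, let $p_1<2$ satisfy $\gamma_L(p_1)=0$. Then $p_1\ge1$. Let $p_1<p<2$ and $v:=e^{-L^*}h$ with $\|h\|_2=1$. For $r\le1$ we have $\|o_r\|_2\lesssim r$. Proposition \ref{prop:transfer} gives $\|o_r\|_{p_1'}\lesssim_\eps r^{-\eps}$ for all $\eps>0$. So $\|o_r\|_{p'}\lesssim r^\delta$ for some $\delta>0$, and letting $r\to0$ in \eqref{e:telescope} shows that $\|v\|_{p'}\lesssim1$. By scaling and duality, $\|e^{-tL}\|_{L^p\to L^2}\lesssim t^{-\frac n2[p,2]}$. Such a bound implies uniform boundedness of the semigroup on $L^q$ for $p<q<2$ \cite[Proposition 3.2]{Aus07}. Thus $p_-(L)\le p_1$.
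\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{thm:class} {\rm(b)}]
Let $v$ solve $\Div(A^*\nabla v)=0$ in $B(0,2)$, with $L^2$ norm $1$. By Meyers' estimate \cite[Chapter V]{Gia}, $\|\nabla v\|_{L^{q_0}(B(0,3/2))}\lesssim1$ for some $q_0\in(2,\infty)$ depending only on $n$ and the ellipticity. So $\|o_r\|_{L^{q_0}(B(0,1))}\lesssim r$ for $r\le\frac12$.

Let $z_0:=1/q_0'>\frac12$ and $z_0<z_1\le1$. Interpolate the last bound, by H\"older's inequality, with the bound on $o_r\le\av v_r$ that defines $\Gamma(z_1)$. Then sum using \eqref{e:telescope}. By scaling, this gives
\begin{equation}\label{e:chord}
\Gamma(z)\le\ell(z)_+\quad(z_0\le z\le z_1),\qquad\ell(z):=-1+(\Gamma(z_1)+1)\frac{z-z_0}{z_1-z_0}.
\end{equation}
In particular, the largest zero $z_*$ of $\Gamma$ satisfies $z_0<z_*\le1$.

If $z_*=1$, take $\phi:=-2$. Otherwise, let $z_*<z_1\le1$. By \eqref{e:chord}, $\ell>0$ on $(z_*,z_1)$, so $\ell(z_*)\ge0$. This means that $\Gamma(z_1)\ge(z_1-z_*)/(z_*-z_0)$. Define $\phi(z):=(z-z_*)/(z_*-z_0)$ for $z\le z_*$, and $\phi:=\Gamma$ for $z\ge z_*$. By Lemma \ref{lem:gamma}, $\phi$ is convex, non-decreasing and $n$-Lipschitz. Also $\phi(\frac12)<\phi(z_0)=-1$.
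\end{proof}

\subsection{Neutral balls}
In the rest of the paper, all matrices satisfy $A^T=A$. We call $v$ \emph{$A$-harmonic} if $\Div(A\nabla v)=0$. Since $A^*=\bar A$, condition $(\mathrm R_{q,\alpha})$ can be tested on $A$-harmonic functions.

For a ball $D$, let $A_D$ be equal to $A$ on $D$ and to $\Id$ elsewhere. We call $D$ \emph{neutral} if there is $\chi_D\in H_0^1(D;\C^n)$, its \emph{corrector}, such that the components of $x+\chi_D$ are $A_D$-harmonic on $\R^n$. Equivalently, the fields
\[
F_D^j:=\I_D\big(A(e_j+\nabla\chi_D^j)-e_j\big),\qquad1\le j\le n,
\]
are divergence free on $\R^n$. They then have mean zero, because they have compact support. The energy estimate gives $\av{\nabla\chi_D}_D\lesssim1$ and $\av{\chi_D}_D\lesssim r(D)$.

\begin{lemma}\label{lem:AL}
Suppose $A=\Id$ outside a locally finite family of disjoint neutral balls $D$ of radii at most $\eps$. Put $\Phi:=x+\sum_D\chi_D$. Let $B_r\subset B_R$ be concentric balls with radii $\eps\le r\le R$, and let $v\in H^1(B_R)$ be $A$-harmonic. Then there is $\xi\in\C^n$ with
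\[
|\xi|\lesssim\av{\nabla v}_{B_R},\qquad\av{\nabla(v-\xi\cdot\Phi)}_{B_r}\lesssim(r/R)^{1/2}\av{\nabla v}_{B_R}.
\]
Moreover, $\av v_{B_r}\lesssim\av v_{B_R}$. The constants depend only on $n$ and the ellipticity.
\end{lemma}

\begin{proof}
We may center the balls at $0$. The components of $\Phi$ are $A$-harmonic, and $\av{\nabla\Phi}_{B_r}\lesssim1$ for $r\ge\eps$. We claim that there are $\theta,\eps_0\in(0,\frac14)$ with the following property: if $R=1$, $\eps\le\eps_0$ and $\av{\nabla v}_{B_1}\le1$, then $\av{\nabla(v-\xi\cdot\Phi)}_{B_\theta}\le\theta^{1/2}$ for some $|\xi|\le1$.

Suppose that, for a given $\theta$, this fails along a sequence $(A_k,\Phi_k,v_k)$ with $\eps_k\to0$. After subtracting constants and passing to a subsequence, $v_k\rightharpoonup v$ in $H^1(B_1)$ and $A_k\nabla v_k\rightharpoonup G$ in $L^2(B_1)$. By the properties of correctors listed above, $\Phi_k\rightharpoonup x$ in $H^1(B_1)$ and $A_k\nabla\Phi^j_k\rightharpoonup e_j$ in $L^2(B_1)$. By the div-curl lemma \cite{Murat}, we may pass to the limit in the sense of distributions on both sides of
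\[
A_k\nabla v_k\cdot\nabla\Phi_k^j=\nabla v_k\cdot A_k\nabla\Phi_k^j.
\]
We get $G=\nabla v$, so $\Delta v=0$. Let $\xi:=\nabla v(0)$, so that $|\xi|\le1$. Caccioppoli's inequality and strong convergence in $L^2$ give
\[
\limsup_k\av{\nabla(v_k-\xi\cdot\Phi_k)}_{B_\theta}\le C\theta^{-1}\av{v-v(0)-\xi\cdot x}_{B_{2\theta}}\le C'\theta.
\]
This is a contradiction if $C'\theta<\theta^{1/2}$, and the claim follows.

Now iterate the claim on the balls $B_{\theta^iR}$, subtracting a term $\xi_i\cdot\Phi$ with $|\xi_i|\le\theta^{i/2}\av{\nabla v}_{B_R}$ each time. This is possible as long as $\theta^iR\ge\eps/\eps_0$, so we reach a radius that is at least $r$ and comparable to $r$. The first assertion follows. With Caccioppoli's inequality, it implies $\av{\nabla v}_{B_\rho}\lesssim R^{-1}\av v_{B_R}$ for $\eps\le\rho\le R/2$. The second assertion then follows from \eqref{e:telescope}.
\end{proof}

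The next lemma provides a neutral ball that amplifies gradients almost as much as the energy estimate permits.

\begin{lemma}\label{lem:amp}
Let $n\ge3$, $0<\sigma<1$ and $0<\rho<e^{-2}$. There is a smooth matrix $A^\rho$, equal to $\Id$ outside $\{\rho<|x|<1\}$, for which $B(0,1)$ is neutral, with a corrector $\chi^0$ such that
\[
x+\chi^0(x)=Kx\quad\text{on }B(0,\rho),\qquad K\in\C,\quad|K|=(e^2\rho)^{\sigma-n/2}.
\]
The ellipticity constants of $A^\rho$ and $\sup|x||\nabla A^\rho(x)|$ are controlled by $n$ and $\sigma$ alone.
\end{lemma}

\begin{proof}
Choose $\psi\in C^\infty_\cpt((\log\rho,0))$ with $0\le\psi\le1$, with $\psi'$ and $\psi''$ bounded by an absolute constant, and with $\int\psi^2=\log(1/\rho)-2$. A multiple of a cutoff equal to $1$ on $[\log\rho+1,-1]$ will do. Define the following functions of $\tau=\log|x|$:
\begin{gather*}
Z:=1+i\psi,\qquad m:=1-(\tfrac n2-\sigma)\psi^2+i(\tfrac n2-1)\psi,\\
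a:=\frac Zm,\qquad b:=\frac{Z'+(n-2)Z+mZ}{n-1}.
\end{gather*}
Let $A^\rho:=aP+b(\Id-P)$, where $P:=x\otimes x/|x|^2$. We have $a=b=1$ outside the support of $\psi$, and
\[
\Re(Z\bar m)=1-(1-\sigma)\psi^2\ge\sigma,\qquad(n-1)\Re b=n-1-(n-1-\sigma)\psi^2\ge\sigma.
\]
This gives the stated bounds on $A^\rho$.

Let $h(\tau):=\exp\int_0^\tau m$ and $v:=h(\log|x|)x_j/|x|$. Since $ah'=Zh$,
\[
|x|^2\Div(A^\rho\nabla v)=\big(Z'+(n-2)Z+mZ-(n-1)b\big)v=0.
\]
For $|x|\ge1$ we have $v=x_j$. For $|x|\le\rho$ we have $v=Kx_j$, with $K=\exp\int_{\log\rho}^0(1-m)$. Finally, $|K|=\exp((\frac n2-\sigma)\int\psi^2)=(e^2\rho)^{\sigma-n/2}$.
\end{proof}

\subsection{Construction}
We first realize a single affine function, with uniform constants. Solutions will blow up at rate $\alpha$ on a set of codimension $d$.

\begin{prop}\label{prop:line}
Let $\alpha,\delta>0$ and $d\le n$ satisfy $\alpha+1\le\frac d2-\delta$. There is a uniformly elliptic $A$, equal to $\Id$ outside $B(0,1)$, for which $B(0,1)$ is neutral and the following hold for $2\le q\le\infty$.
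\begin{enumerate}[\rm(1)]
\item There is an $A$-harmonic function $v$ on $\R^n$ with $\|\av v_r\|_{L^q(B(0,1))}\gtrsim r^{-\alpha+d/q}$ along a sequence $r\to0$.
\item If $B$ has radius $R\le1$, $v\in H^1(2B)$ is $A$-harmonic and $0<r\le R$, then
\[
\Big(\fint_B\av v_r^q\Big)^{1/q}\lesssim(R/r)^{(\alpha-d/q)_+}\log^2(2R/r)\,\av v_{2B}.
\]
\end{enumerate}
All constants, including those of ellipticity, depend only on $n$ and $\delta$.
\end{prop}

\begin{proof}
\emph{Step 1: parameters.}
The hypotheses force $n\ge3$ and $\delta<n/2$. Let $\sigma:=\delta/(4n)$. This fixes the ellipticity in Lemma \ref{lem:amp}, and hence the constants in Lemma \ref{lem:AL}. Let $\lambda>0$ be small, depending only on $n$ and $\delta$. Set
\[
\kappa:=\frac{\alpha+1}{n/2-\sigma}\le\frac{d-\delta}n,\qquad\rho:=e^{-2}\lambda^\kappa,\qquad\eps:=\lambda/\rho.
\]
Let $A^\rho$, $\chi^0$ and $K$ be given by Lemma \ref{lem:amp}. Then
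\begin{equation}\label{e:param}
|K|=\lambda^{-\alpha-1},\qquad\eps^n\le e^{2n}\lambda^{n-d+\delta},\qquad\eps^{1/2}\rho^{-n/2}\le e^{n+1}\lambda^{\delta/(4n)}|K|.
\end{equation}
Let $N_k$ be the largest power of $2$ not exceeding $\lambda^{-k(n-d)}$. The ratio $N_k/N_{k-1}$ is a positive integer, and $(N_k/N_{k-1})\eps^n\le2e^{2n}\lambda^\delta$. So for small $\lambda$, the ball $B(0,\frac12)$ contains $N_k/N_{k-1}$ disjoint balls of radius $\eps$.

\medskip\noindent\emph{Step 2: the matrix.}
We define \emph{cores} of generation $k$, which are disjoint balls of radius $\lambda^k$. The core of generation $0$ is $B(0,1)$. In each core $Q$ of generation $k-1$, choose $N_k/N_{k-1}$ disjoint balls $D\subset\frac12Q$ of radius $\eps\lambda^{k-1}$. These are the \emph{inclusions} of generation $k$, and the concentric balls $\rho D$ are the cores of generation $k$. Inside a core of generation $j\le k$, the cores of generation $k$ fill a fraction of the volume that is within a factor $2$ of $\lambda^{(k-j)d}$.

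On each annulus $D\setminus\rho D$, let $A$ be the translated and dilated copy of $A^\rho$. Elsewhere let $A:=\Id$. Let $S$ be the compact null set of points that lie in a core of every generation. Every core meets $S$. Hence $A$ is smooth off $S$, with
\begin{equation}\label{e:smooth}
|\nabla A(x)|\lesssim1/\dist(x,S).
\end{equation}

For an inclusion $D$ with center $x_D$, put $\chi^0_D:=r(D)\chi^0((\cdot-x_D)/r(D))$. For a core $Q$ of generation $j$, define
\[
\chi_Q:=\sum_{k>j}K^{k-j-1}\sum_{\substack{D\subset Q\\ \text{of generation }k}}\chi^0_D,\qquad\Phi_Q:=x+\chi_Q.
\]
The gradient of the $k$-th term has $L^2$ norm $\lesssim(|K|\lambda^{d/2})^{k-j-1}|Q|^{1/2}$, and $|K|\lambda^{d/2}\le\lambda^\delta$. So the series converges in $H^1_0(Q)$.

Consider the partial sum of $\Phi_Q$ up to generation $k$. On each core of generation $k$ in $Q$, it equals $K^{k-j}x$ plus a constant. It is harmonic for the matrix obtained from $A_Q$ by putting $\Id$ on these cores. This follows by induction on $k$: by Lemma \ref{lem:amp}, inserting an inclusion of the next generation changes the flux by a divergence free field. Letting $k\to\infty$, we find that $Q$ is neutral, with corrector $\chi_Q$. In the same way, each inclusion $D$ is neutral, with corrector $\chi_D=\chi_D^0+K\chi_{\rho D}$. The sum of the $\chi_D$ over the inclusions of generation $j+1$ in $Q$ is $\chi_Q$. Moreover,
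\begin{equation}\label{e:selfsim}
\nabla\Phi_Q=K^{k-j}\nabla\Phi_{Q'}\quad\text{on any core }Q'\subset Q\text{ of generation }k.
\end{equation}

\medskip\noindent\emph{Step 3: proof of {\rm(1)}.}
Let $v$ be the first component of $\Phi_{B(0,1)}$, and let $Q$ be a core of generation $k$. On $Q\setminus\frac12Q$, the function $v$ equals $K^kx_1$ plus a constant. So $\av v_Q\gtrsim|K|^k\lambda^k=\lambda^{-k\alpha}$. With $r=2\lambda^k$, we get $\av v_r\gtrsim r^{-\alpha}$ on the union of these cores, which has measure $\eqsim r^d$.

\medskip\noindent\emph{Step 4: growth at points of $S$.}
Let $v\in H^1(Q)$ be $A$-harmonic in a core $Q$, and let $\rho D\subset Q$ be a core of the next generation. Apply Lemma \ref{lem:AL} to $A_Q$, with the ball $D$ and the concentric ball of radius $r(Q)/2$. We obtain $\xi$ such that $|\xi|\lesssim\av{\nabla v}_Q$ and
\[
\av{\nabla(v-\xi\cdot\Phi_Q)}_{\rho D}\le C\rho^{-n/2}\eps^{1/2}\av{\nabla v}_Q\le\tfrac12|K|\av{\nabla v}_Q.
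\]
The last inequality holds for small $\lambda$, by \eqref{e:param}. We now fix $\lambda$.

Iterate this along a chain of cores $Q_j\supset\dots\supset Q_k$, indexed by generation, with $\av{\nabla v}_{Q_j}=1$. We get $v=\sum_{i=j}^{k-1}\xi_i\cdot\Phi_{Q_i}+v_k$, where
\[
|\xi_i|\lesssim(|K|/2)^{i-j},\qquad\av{\nabla v_k}_{Q_k}\le(|K|/2)^{k-j}.
\]
By \eqref{e:selfsim}, $\av{\nabla\Phi_{Q_i}}_{Q_k}\lesssim|K|^{k-i}$. Summing over $i$ gives $\av{\nabla v}_{Q_k}\lesssim|K|^{k-j}$.

If $y\in S$, its core $Q_k$ satisfies $B(y,\lambda^k/2)\subset Q_k\subset B(y,2\lambda^k)$. Hence, for $r\le R\le1$ and $v$ that is $A$-harmonic in $B(y,R)$, we have $\av{\nabla v}_r(y)\lesssim(R/r)^{\alpha+1}\av{\nabla v}_R(y)$. Caccioppoli's inequality and \eqref{e:telescope} then give
\begin{equation}\label{e:onS}
\av v_r(y)\lesssim(R/r)^\alpha\log(2R/r)\,\av v_R(y),\qquad y\in S.
\end{equation}

\medskip\noindent\emph{Step 5: proof of {\rm(2)}.}
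Let $x\in B$ and $\ell:=r+\dist(x,S)$. By \eqref{e:smooth} and the interior Schauder estimates \cite[Chapter III]{Gia}, we have $\sup_{\frac12B'}|v|\lesssim\av v_{B'}$ for all balls $B'\subset2B$ with $2B'\cap S=\varnothing$. Therefore $\av v_r(x)\lesssim\av v_{\min\{\ell,R\}}(x)$. If $\ell<R/4$, let $y\in S$ be a point nearest to $x$, and apply \eqref{e:onS} with the radii $2\ell$ and $R/2$. In all cases,
\[
\av v_r(x)\lesssim\Big(1+\frac R{r+\dist(x,S)}\Big)^\alpha\log(2R/r)\,\av v_{2B}.
\]

For $0<\ell\le R$, choose $j\le k$ with $\lambda^j\eqsim R$ and $\lambda^k\eqsim\ell$. The ball $2B$ meets boundedly many cores of generation $j$, and each contains $N_k/N_j\eqsim(R/\ell)^{n-d}$ cores of generation $k$. Thus
\[
|\{x\in B:\dist(x,S)<\ell\}|\lesssim(\ell/R)^d|B|.
\]
Splitting $B$ according to the dyadic size of $r+\dist(x,S)$ proves (2).
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{thm:class} {\rm(b)}]
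If $\phi\le0$, take $A=\Id$. Otherwise let $\delta:=-1-\phi(\frac12)>0$. Take supporting lines $z\mapsto\alpha_i-d_i(1-z)$ of $\phi$ at a countable dense subset of $(\frac12,1)$, and keep those with $\alpha_i>0$. Then $d_i\le n$, $\alpha_i+1\le\frac{d_i}2-\delta$, and
\[
\phi(1/p)_+=\sup_i(\alpha_i-d_i/p')_+,\qquad1\le p\le2.
\]
Let $A_i$ be given by Proposition \ref{prop:line} for $(\alpha_i,d_i,\delta)$. Put $A:=A_i(\cdot-10ie_1)$ on $B(10ie_1,1)$ for $i=1,2,\dots$, and $A:=\Id$ elsewhere. This matrix is uniformly elliptic.

By (1), $\gamma_L(p)\ge\phi(1/p)_+$. Conversely, let $\alpha>\phi(1/p)_+$, and let $B$ have radius $R$. If $R\le1$, then $2B$ meets at most one of the balls $B(10ie_1,1)$, and (2) gives the inequality in $(\mathrm R_{p',\alpha})$. If $R>1$, Lemma \ref{lem:AL} with $\eps=1$ gives $\av v_r\lesssim\av v_{2B}$ on $B$ for $\frac12\le r\le R$. For $r<\frac12$, cover $B$ with bounded overlap by balls $B'$ of radius $\frac12$ centered in $B$. Apply the first case to each $B'$, and use $\av v_{2B'}\lesssim\av v_{2B}$. Thus $(\mathrm R_{p',\alpha})$ holds.
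\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:compare}]
The function $\Gamma$ is convex, $n$-Lipschitz, and vanishes at $z_*=1/p_-(L)$. So $\Gamma(z)\le n(z-z_*)$ for $z>z_*$, and equality at one such point forces equality at all of them. If $z_*=1$, equality holds by \eqref{e:gamma}. This proves the first assertion.

If $p_-(L)=p_0>1$, then $\phi(1/p_0)=0$. Since $\phi(\frac12)<-1$, convexity gives $\phi(z)\ge d(z-1/p_0)$ for $1/p_0\le z\le1$, with some $d\in(d_0,n]$. Conversely, $\phi(z)=d(z-1/p_0)$ is admissible for each $d\in(d_0,n]$. The corresponding operator has $p_-(L)=p_0$ and
\[
\frac1{p_L^\sharp(\beta)}=\min\Big\{\frac1{p_0}+\frac sd,\ 1+\frac{s-d[1,p_0]}n\Big\}.
\]
This expression is continuous and strictly decreasing in $d$, which gives the second assertion.
\end{proof}

The numerical example in the introduction is the case $n=10$, $p_0=\frac87$, $d=3$, $s=1$.

\section{Further remarks}\label{sec:remarks}

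Below $p^\sharp_L(\beta)$ the problem is never causally well-posed. We do not describe, for general $L$, the exponents for which a non-causal solution operator exists. We show that such exponents do occur, so that the last assertion of Theorem \ref{thm:main} cannot be extended to all $p\le p^\sharp_L(\beta)$.

\begin{prop}\label{prop:noncausal}
Let $n\ge3$. There is $L$ such that, whenever $0<s<\frac1{12}$, one has $p_L^\sharp(\beta)>1$, and existence, uniqueness and \eqref{e:est} hold for all $p\in(1,\infty]$ other than $p_L^\sharp(\beta)$.
\end{prop}

\begin{proof}
\emph{Step 1: the operator.}
We use coefficients of Frehse's type \cite{Frehse}. Let $\nu:=\frac{n-2}2$, $\alpha:=\frac1{12}$ and $\mu:=-\alpha+i\nu$. With $P=x\otimes x/|x|^2$, set
\[
A:=aP+b(\Id-P),\qquad a:=\frac{1+i}\mu,\qquad b:=\frac{(1+i)(\mu+2\nu)}{n-1}.
\]
Both $a$ and $b$ have positive real part, since $\nu>\alpha$.

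Write $B_r:=B(0,r)$. An $A$-harmonic function $v\in H^1(B_r)$ is an orthogonal sum of spherical harmonics of degree $l\ge0$ multiplied by $|x|^{\mu_l}$. Here $\mu_l$ is the root with larger real part of
\[
\mu_l(\mu_l+2\nu)=\kappa_l\,\mu(\mu+2\nu),\qquad\kappa_l:=\frac{l(l+n-2)}{n-1}.
\]
Thus $\mu_0=0$ and $\mu_1=\mu$. For $l\ge2$, the inequality $\Re\mu_l\ge0$ is equivalent to $(1+\kappa_l)(\nu-\alpha)^2\ge2\nu^2$, which holds because $\kappa_l\ge2$ and $\alpha\le\nu/6$. With $Y(x):=|x|^{\mu-1}x$, we get an orthogonal decomposition
\begin{equation}\label{e:modes}
v=\xi\cdot Y+\tilde v,\qquad\av{\tilde v}_{B_\rho}\le\av{\tilde v}_{B_r}\quad(0<\rho\le r).
\end{equation}
This gives \eqref{e:onS} at all scales, with $S=\{0\}$. Step 5 of the proof of Proposition \ref{prop:line}, with $d=n$, and the example $v=Y_1$ show that $\gamma_L(p)=(\alpha-n/p')_+$ for $1\le p\le2$. In particular, $p_L^\sharp(\beta)>1$ if $0<s<\alpha$.

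Define
\[
U(t,x):=c\,t^{-n/2-\mu}e^{-|x|^2/(4at)}Y(x).
\]
A computation in polar coordinates shows that its components are null solutions, so $e^{-tL}U(\tau)=U(t+\tau)$. It also shows that $c$ can be chosen so that $\int U_j(t)Y_k=\delta_{jk}$ for all $t>0$. For $t\eqsim R^2$,
\begin{equation}\label{e:U}
\av{U(t)}_R(x)+R^2\av{\partial_tU(t)}_R(x)\lesssim R^{\alpha-n}e^{-|x|/R}.
\end{equation}

\medskip\noindent\emph{Step 2: expansion of the semigroup.}
We claim that for $g\in L^2(\R^n)$,
\begin{equation}\label{e:expansion}
\begin{gathered}
e^{-tL}g=U(t)\cdot\int_{B_{\sqrt t}}gY+\cR_tg,\\
\av{\cR_tg}_{\sqrt t}(x)\lesssim t^{-n/2}\int e^{-|x-y|/\sqrt t}|g(y)|\,dy.
\end{gathered}
\end{equation}
By homogeneity, let $t=1$. Let $h$ be supported in $B(x,1)$ with $\|h\|_2=1$, and put $w:=e^{-L}h$ and $E:=e^{-|x|}$. Since $\gamma_L(1)<1$, Proposition \ref{prop:transfer}, applied to the conjugate of $L^ke^{-L/2}h$, gives
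\begin{equation}\label{e:Lk}
\av{L^kw}_r(y)\lesssim r^{-1}e^{-|x-y|},\qquad0<r\le1,\quad0\le k\le n.
\end{equation}

For dyadic $r\le1$, let $v_r$ be $A$-harmonic in $B_r$ with $w-v_r\in H^1_0(B_r)$, and let $v_2:=0$. As in \eqref{e:replace}, $\av{w-v_r}_{B_r}\lesssim Er$. Hence $\av{v_r-v_{2r}}_{B_r}\lesssim Er$. By \eqref{e:modes}, $v_r-v_{2r}=\xi_r\cdot Y+\tilde v_r$, with $|\xi_r|\lesssim Er^{1+\alpha}$ and $\av{\tilde v_r}_{B_\rho}\lesssim Er$ for $\rho\le r$. Summing, we find that $\xi:=\sum_{r\le1}\xi_r$ satisfies $|\xi|\lesssim E$ and $\av{w-\xi\cdot Y}_{B_\rho}\lesssim E$ for $\rho\le1$.

As $A$ is homogeneous and smooth off the origin, interior regularity gives $|F(y)|\lesssim\sum_{k=0}^nr^{2k}\av{L^kF}_r(y)$ for $r\le|y|/2$. Apply this to $F=w-\xi\cdot Y$ with $r=|y|/2$ if $|y|<\frac12$, and to $F=w$ with $r=\frac14$ otherwise. With \eqref{e:Lk}, we get
\[
|w(y)-\I_{B_1}(y)\,\xi\cdot Y(y)|\lesssim e^{-|x-y|}.
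\]
This bound determines $\xi$, which is therefore linear in $h$. So $\xi=\int Vh$ for some $V\in L^2(\R^n;\C^n)$ independent of $x$. Since $\int(e^{-L}g)h=\int gw$, we obtain \eqref{e:expansion} with $V$ in place of $U(1)$. To identify $V$, take $g=U_j(\tau)$ and let $\tau\to0$. Then $\|g\|_1\eqsim\tau^{\alpha/2}\to0$ and $\int_{B_1}gY\to e_j$, so $V_j=U_j(1)$.

\medskip\noindent\emph{Step 3: existence.}
By Theorem \ref{thm:main}, we only need to consider $1<p<p^\sharp_L(\beta)$. Then $p<2$ and $\eta:=\alpha-n/p'-s>0$. For $f\in L^2_\cpt$, the function
\[
u:=\cL_1f-U\cdot\iint fY
\]
solves \eqref{e:eq}. By density and Lemma \ref{lem:interior}, it suffices to show that $\|u\|_{T^p_{\beta+1}}\lesssim\|f\|_{T^p_\beta}$.

Let $t\in I_R$, $\tau\in I_r$ and $r\le R/4$. Use \eqref{e:expansion} at time $t-\tau$, then replace $B_{\sqrt{t-\tau}}$ by $B_R$ and $U(t-\tau)$ by $U(t)$. The first replacement involves only points where $|Y|\lesssim R^{-\alpha}$. In the second, $\av Y_r\lesssim r^{-\alpha}$, and \eqref{e:U} gains a factor $(r/R)^2$. Hence
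\[
\Big\langle e^{-(t-\tau)L}g-U(t)\cdot\int_{B_R}gY\Big\rangle_R(x)\lesssim R^{-n}\int e^{-|x-y|/R}\av g_r(y)\,dy.
\]
Let $\Omega_R$ be the complement of $(0,R^2/16)\times B_R$ in $\R^{1+n}_+$, and let $c_R:=\iint_{\Omega_R}fY$. Write $u=u_1-u_2$, where $u_2(t):=U(t)\cdot c_R$ for $t\in I_R$. The last estimate, and Corollary \ref{cor:semigroup} for $r\ge R/2$, give $W_Ru_1\lesssim\sum_{r\le R}r^2\M_1(W_rf)$. So $\|u_1\|_{T^p_{\beta+1}}\lesssim\|f\|_{T^p_\beta}$ by Lemma \ref{lem:sum}.

For $u_2$, let $F:=\sup_{r\in2^\Z}\M_1(r^{2-s}W_rf)$, so that $\|F\|_p\lesssim\|f\|_{T^p_\beta}$. Let $C_\rho:=B_{4\rho}\setminus B_{\rho/2}$. Up to a null set, $\Omega_\rho\setminus\Omega_{2\rho}$ is the union of $I_{\rho/2}\times B_{2\rho}$ and the sets $I_r\times(B_{2\rho}\setminus B_\rho)$ with $r\le\rho/4$. The integral of $|fY|$ over the piece with time interval $I_r$ is $\lesssim r^s\rho^{-\alpha}\int_{C_\rho}F$. Therefore
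\[
|c_R|\lesssim\sum_{\rho\ge R}\rho^{s-\alpha}\int_{C_\rho}F\lesssim\sum_{\rho\ge R}\rho^{-\eta}\|F\|_{L^p(C_\rho)}.
\]
By \eqref{e:U}, $R^{-s}\|W_RU\|_p\lesssim R^\eta$. Since $p\le2$, \eqref{e:disc} and Young's inequality give
\[
\|u_2\|_{T^p_{\beta+1}}^p\lesssim\sum_R(R^\eta|c_R|)^p\lesssim\sum_\rho\|F\|_{L^p(C_\rho)}^p\lesssim\|f\|_{T^p_\beta}^p.
\]

\medskip\noindent\emph{Step 4: uniqueness.}
Let $v\in T^p_{\beta+1}$ be a null solution. By H\"older's inequality and \eqref{e:mink}, $\fint_{I_r}\|v(\tau)\|_p\,d\tau\le\|W_rv\|_p\lesssim r^s$. So $\|v(\tau_k)\|_p\to0$ along some sequence $\tau_k\to0$. Apply \eqref{e:expansion} to $v(t+\tau_k)=e^{-tL}v(\tau_k)$. The remainder tends to $0$ in $L^2_\loc$, so $v(t)=\xi(t)\cdot U(t)$ for some $\xi(t)\in\C^n$. By \eqref{e:homotopy}, $\xi$ is constant. By homogeneity, $R^{-s}\|W_Rv\|_p\eqsim|\xi|R^\eta$. This must stay bounded as $R\to\infty$, so $\xi=0$.
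\end{proof}

\end{document}
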